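\documentclass[12pt,a4paper,final]{iopart}

\usepackage{iopams}
\usepackage[breaklinks=true,colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\sn}{\mathop{\mathrm{sn}}\nolimits}
\newcommand{\dn}{\mathop{\mathrm{dn}}\nolimits}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Optimal Look-up Parametrization]
{An Optimal Look-up Parametrization for Total Neutrino-Nucleon Cross Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed formula is presented which rebuilds the total deep inelastic
neutrino-nucleon cross section from a table of $N$ entries, with a proven
error bound that holds for all parton densities. In the parton model with
the full boson propagator, its worst-case error is exactly the smallest that
any continuous $N$-parameter parametrization can have. Between $10^4$ and
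$10^{12}$~GeV, 13 parameters are necessary and sufficient for $1\%$. At every
fixed order of massless QCD we obtain an explicit bound, exponentially small
in $N$, whose exponent on this range is within $1.5\%$ of the best possible.
The exponent survives DGLAP evolution with a running scale. The formula
replaces the prime-index look-up table, whose high energy growth is shown
to violate a momentum sum rule.
\end{abstract}

\section{Introduction}
Total neutrino-nucleon cross sections are needed from reactor energies to
beyond the GZK scale, and each energy region has its own methods of
calculation.\cite{form} In the MeV region, accurate short formulae were
derived by Vogel and Beacom\cite{vb} and by Strumia and Vissani.\cite{stru}
Above about $100$~GeV the scattering is deep inelastic, and the cross section
is an integral over parton densities. It has been computed at
next-to-leading order (NLO)\cite{sarkar} and beyond,\cite{nnsf,xie,weigel}
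and with electroweak corrections.\cite{gauld} The results are distributed as
tables or as fits.

Gandhi et al.\cite{gand} fitted the charged current (CC) cross section at
ultra high energies by a power, $\sigma\propto E^{0.363}$. Other short
formulae follow from particular small-$x$ forms of the structure
functions.\cite{ikk,block} Connolly, Thorne and Waters\cite{ctw} cover
$10^4$ to $10^{12}$~GeV with five parameters,
\begin{equation}\label{eq:ctw}
\fl \log_{10}(\sigma/\mathrm{cm}^2)=a_1+a_2X+a_3X^2+a_4/X,\qquad
X=\ln[\log_{10}(E/\mathrm{GeV})-a_0].
\end{equation}
This form follows their central neutrino curve to about $1\%$. Refitted to
the lower edge of their uncertainty band, it deviates by up to about $20\%$.
The accuracy of such a fit depends on the input, and is known only after
comparison with the full calculation.

Fazely\cite{faze} proposed one look-up table for all energies,
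\begin{equation}\label{eq:prime}
\sigma(E=i\ \mathrm{MeV})=a\,p_i\times10^{-42}\ \mathrm{cm}^2,
\end{equation}
where $p_i$ is the $i^{th}$ prime. For the $\nu,\bar\nu$ average, $a=0.48$
for CC scattering and $a=0.69$ when the neutral current (NC) is added. The
rule is empirical and carries no bound on its error.

We ask how short a table can be if its accuracy is to be guaranteed for all
parton densities. To our knowledge, no earlier parametrization has such a
guarantee or a proof of optimality. Our results concern deep inelastic
scattering at lowest electroweak order. We do not treat the MeV region, nor
the $pp$ cross sections also discussed in reference \cite{faze}.

\section{Table Energies and their Weights}
Let $E_1,\dots,E_N$ be distinct positive energies, and let $E_*\ge0$ be a
shift. For complex $z$ put $w=\sqrt{z+E_*}$ with $\mathrm{Re}\,w\ge0$, put
$w_j=\sqrt{E_j+E_*}$, and define
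\begin{equation}\label{eq:b}
b(z)=\prod_{j=1}^N\frac{w-w_j}{w+w_j},\qquad
U(z)=\frac12\left(b(z)+\frac1{b(z)}\right).
\end{equation}
The function $U$ is a classical Chebyshev--Markov fraction. It is even in
$w$, hence rational in $z$. It has simple poles at the $E_j$ and tends to $1$
at infinity, so that
\begin{equation}\label{eq:U}
\fl U(z)=1+\sum_{j=1}^N\frac{c_j}{z-E_j},\qquad
c_j=\frac1{2b'(E_j)}=2w_j^2\prod_{i\ne j}\frac{w_j+w_i}{w_j-w_i}.
\end{equation}
For real $z\le-E_*$, $w$ is imaginary, so $|b|=1$ and $|U|\le1$. At positive
energies we write
\begin{equation}\label{eq:eps}
\epsilon(E)=\frac1{|U(E)|}=\frac{2|b(E)|}{1+b(E)^2}<1 .
\end{equation}

The choice of positive $w_j$ which minimizes $\max|b|$ on a range
$[E_-,E_+]$ is due to Zolotarev.\cite{akh,bt} Let
$R=(E_++E_*)/(E_-+E_*)$ and $k^2=1-1/R$. Let $K,K'$ be the complete elliptic
integrals of modulus $k$, and put $\cL=\pi K/K'$. Describe the range by
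\begin{equation}\label{eq:nodes}
E(t)=(E_++E_*)\dn^2(t,k)-E_*,\qquad 0\le t\le K .
\end{equation}
The minimum is attained at $E_j=E(t_j)$ with $t_j=(2j-1)K/2N$. We call these
the Zolotarev energies. For them,
\begin{equation}\label{eq:sn}
b=\pm\sqrt\lambda\,\sn\left(\frac{2NK_\lambda}{K}(t-t_1),\lambda\right),
\qquad \frac{K'_\lambda}{K_\lambda}=\frac{4NK'}{K},
\end{equation}
where the second relation defines the modulus $\lambda$. Indeed, both sides
have periods $2K$ and $4iK'$, the same zeros and poles, and absolute value
$1$ at $t=iK'$.

Thus $\max|b|=\sqrt\lambda$ on the range, and the maximum of $\epsilon(E)$ is
$\epsilon_N=2\sqrt\lambda/(1+\lambda)$. By Landen's transformation,
$\epsilon_N$ is the modulus with nome $\exp(-2\pi^2N/\cL)$. The modulus with
nome $q$ equals $4\sqrt q\prod_{m\ge1}[(1+q^{2m})/(1+q^{2m-1})]^4$, and so
lies between $4\sqrt q/(1+q)^4$ and $4\sqrt q$. We apply this to
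$\epsilon_N$, and to the modulus $R^{-1/2}$, whose nome is $e^{-\cL}$:
\begin{eqnarray}
\frac{4e^{-\pi^2N/\cL}}{(1+e^{-2\pi^2N/\cL})^4}\le\epsilon_N\le4e^{-\pi^2N/\cL},
\label{eq:epsN}\\
\ln(16R)-8e^{-\cL}\le\cL\le\ln(16R).\label{eq:L}
\end{eqnarray}

Several ideas used below come from approximation theory. Mattei, Milton and
Putinar\cite{mmp} obtained measure-independent linear relations among values
of Markov (Stieltjes) functions from Chebyshev approximation. Beckermann,
Bisch and Luce\cite{bbl} bounded the relative error of multipoint Pad\'e
approximants of such functions by $4\eta/(1-\eta)^2$, with $\eta=\max|b|$.
The bound $\epsilon_N$ of our linear formula is less than half of this, and
is exactly optimal. Our lower bound adapts the antipodal argument of Fisher
and Micchelli\cite{fm} to relative errors and to continuous parametrizations
in the sense of reference \cite{dhm}. The Gaussian factor is borrowed from
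regularized sampling.\cite{qian} In particle physics, the Stieltjes property
has been used to parametrize the vacuum polarization.\cite{aubin}

\section{Results and Discussions}
Let $M$ be the nucleon mass and $M_V$ the $W$ or $Z$ mass. Put
$E_0=M_V^2/2M$, which is $3.44$~TeV for the $W$. Neglecting lepton and target
mass corrections, the CC or NC cross section of a neutrino or antineutrino is
\begin{equation}\label{eq:sigma}
\fl \sigma(E)=\frac{G_F^2ME}{\pi}\sum_{l=0}^2\int_0^1dx\int_0^1dy\,
\frac{(1-y)^l\,H_l(x,Q^2)}{(1+xyE/E_0)^2},\qquad Q^2=2MExy .
\end{equation}
For neutrinos $H_0=xF_1+xF_3/2$, $H_1=F_L$ and $H_2=xF_1-xF_3/2$. For
antineutrinos the sign of $F_3$ is reversed. These helicity structure
functions add up to $F_2$, and their exact values are nonnegative.

The proposed parametrization is
\begin{equation}\label{eq:P}
P(E)=\frac{E}{U(E)}\sum_{j=1}^N\frac{c_j}{E-E_j}\,
\frac{\sigma(E_j)}{E_j}\;g(E_j/E).
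\end{equation}
It is linear in the table entries, passes through each of them, and requires
no fit. We use it in two forms:
\begin{eqnarray*}
\mbox{scaling form:}\qquad & E_*=E_0,\qquad & g=1,\\
\mbox{QCD form:} & E_*=0, & g(X)=\exp[-(\ln X)^2/2\pi^2].
\end{eqnarray*}

We call $\sigma$ a \emph{scaling cross section} if the $H_l$ are independent
of $Q^2$, nonnegative, integrable and not all zero. An \emph{$N$-parameter
parametrization} assigns $N$ real numbers to each $\sigma$, continuously
under locally uniform convergence on $E>0$. It then produces a curve from
those numbers by an arbitrary rule. This covers every table with any
interpolation scheme, and every fit whose parameters vary continuously with
the curve fitted.

\begin{theorem}\label{th:1}
(a) For any table energies and any scaling cross section, the scaling form
satisfies
\[
|P(E)-\sigma(E)|\le\epsilon(E)\,\sigma(E)\qquad\mbox{for all }E>0 .
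\]
With the Zolotarev energies, its relative error on $[E_-,E_+]$ is at most
$\epsilon_N$.

(b) For every $N$-parameter parametrization, the supremum of the relative
error over $[E_-,E_+]$ and over scaling cross sections is at least this same
$\epsilon_N$.
\end{theorem}

\noindent\textit{Proof.} (a) Put $\xi=xE/E_0$. The integral
$\int_0^1\xi(1-y)^l(1+\xi y)^{-2}dy$ equals $\xi/(1+\xi)$ for $l=0$. For
$l=1,2$, integration by parts turns it into
$\int_0^1l(1-y)^{l-1}\xi y\,(1+\xi y)^{-1}dy$. Since
$\xi y/(1+\xi y)=E/(E+s)$ with $s=E_0/xy\ge E_0$, there is a positive measure
$\rho$ such that
\[
\frac{\sigma(E)}{E}=\int_{s\ge E_0}\frac{d\rho(s)}{E+s}.
\]
Equation \ref{eq:U} gives the identity
\[
\frac{U(E)-U(-s)}{E+s}=\sum_j\frac{c_j}{(E-E_j)(E_j+s)} .
\]
Integrating it against $\rho$ yields
\[
\sigma(E)-P(E)=\frac{E}{U(E)}\int_{s\ge E_0}\frac{U(-s)\,d\rho(s)}{E+s},
\]
and (a) follows from $|U(-s)|\le1$.

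(b) Fix $0<r<1$. Let $\beta(w)=\pm\prod_i(w-a_i)/(w+\bar a_i)$, with
$\mathrm{Re}\,a_i>0$, be a Blaschke product of degree at most $N$ which is
real for real $w$. Degree zero is allowed. The function
$F=(1+r\beta)/(1-r\beta)$ is bounded and has positive real part for
$\mathrm{Re}\,w\ge0$. With $w=\sqrt{E+E_0}$, Cauchy's formula around the cut
$E\le-E_0$ gives
\[
\frac{F(w)}{w}=\frac1{\pi\sqrt{E_0}}\int_0^1
\frac{\mathrm{Re}\,F\left(i\sqrt{E_0(1-x)/x}\right)}{\sqrt{x(1-x)}\,(1+xE/E_0)}\,dx .
\]
Hence $\sigma_\beta=\mathrm{const}\times EF(w)/w$ is a scaling cross section
with $H_1=H_2=0$. We take one positive constant for all $\beta$. It can be
chosen so small that $\int H_0\,dx<1$.

Map the half plane to the unit disc by a real M\"obius transformation.
Consider the holomorphic functions on the disc which are bounded by $1$ and
have real Taylor coefficients. Their first $N+1$ coefficients fill a compact,
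convex, symmetric neighbourhood of $0$ in $\mathbb{R}^{N+1}$. By Schur's
theorem,\cite{schur} each boundary point comes from exactly one such
function, which is a Blaschke product of degree at most $N$. Uniqueness and
Montel's theorem show that this function depends oddly and continuously on
the boundary point. The boundary is an $N$-sphere. By the Borsuk--Ulam
theorem there is therefore a $\beta$ for which $\sigma_\beta$ and
$\sigma_{-\beta}$ receive the same parameters, and so the same curve.

Since $\sigma_\beta/\sigma_{-\beta}=F^2$, at each energy this curve misses
one of the two by a relative error of at least
\[
\frac{|F-1/F|}{F+1/F}=\frac{2r|\beta|}{1+r^2\beta^2}.
\]
For $w>0$ we have $|w-a|/|w+\bar a|\ge|w-|a||/(w+|a|)$, and extra factors of
this kind only lower the product. Zolotarev's theorem then gives
$\max|\beta|\ge\sqrt\lambda$ on the range. Letting $r\to1$ proves (b).
\hfill$\square$

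\medskip
We now include scaling violations. Say that $\sigma$ has \emph{order $n$}
if, for each $x$, the $H_l$ are polynomials of degree at most $n$ in
$\ln Q^2$, with coefficients measurable in $x$. This is the case in massless
QCD through order $\alpha_s^n$ at a fixed factorization and renormalization
scale, such as $M_V$. A truncated $H_l$ may be negative in places. We
therefore measure errors against $A(E)$, defined by equation \ref{eq:sigma}
with $|H_l|$ in place of $H_l$. Thus $A$ equals $\sigma$ plus twice the
magnitude of any negative contributions.

\begin{theorem}\label{th:2}
Let $\sigma$ have order $n$, with $A(E)$ finite. For any $N\ge3$ table
energies, the QCD form satisfies
\begin{equation}\label{eq:main}
|P(E)-\sigma(E)|\le C_n\,(N^2+4)\,\epsilon(E)\,A(E).
\end{equation}
The constant depends only on $n$. One has $C_1\le91$, $C_2\le780$,
$C_3\le5900$, and $\ln C_n=O(n^{2/3})$.
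\end{theorem}

Note that the parton densities, the coefficient functions and $\alpha_s$ do
not enter $C_n$. The proof controls $\sigma$ at all complex energies by $A$
at one real energy.

\medskip
\noindent\textit{Proof. Step 1: a translation inequality.}
Let $W\ge0$ be a weight on the real line with $W(\tau+r)\le e^rW(\tau)$ for
$r\ge0$, and write $\|p\|=\int W|p|\,d\tau$. We claim that, for every
polynomial $p$ of degree at most $n$ and every complex $\zeta$,
\begin{equation}\label{eq:trans}
\fl \|p(\cdot+\zeta)\|\le D_n(|\zeta|)\,\|p\|,\qquad
D_n(X)=\left[3\sum_{m=0}^nL_m(-3X)^2\right]^{1/2}.
\end{equation}
Here $L_m(-X)=\sum_{i=0}^m{m\choose i}X^i/i!$ are the Laguerre polynomials.

The $L_m(3r)$ are orthonormal for the measure $3e^{-3r}dr$ on $r>0$. Expand
$r\mapsto p(\tau-r)$ in them and evaluate at $r=-\zeta$:
\[
\fl p(\tau+\zeta)=\int_0^\infty3e^{-3r}G(r)\,p(\tau-r)\,dr,\qquad
G(r)=\sum_{m=0}^nL_m(-3\zeta)L_m(3r).
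\]
The condition on $W$ gives $\|p(\cdot-r)\|\le e^r\|p\|$. By the
Cauchy--Schwarz inequality,
\[
\int_0^\infty3e^{-3r}e^r|G|\,dr\le\sqrt3\left[\sum_{m=0}^n|L_m(-3\zeta)|^2\right]^{1/2}
\le D_n(|\zeta|).
\]
This proves the claim.

\textit{Step 2: complex energies.}
Fix $x$ and $l$. Put $\xi=xE/E_0$, $\tau=\ln(Q^2/M_V^2)=\ln(\xi y)$ and
$p(\tau)=H_l$. Equation \ref{eq:sigma} is the sum over $l$, and the integral
with the measure $(G_F^2M_V^2/2\pi)\,dx/x$, of
\[
J(\xi)=\int_0^1\frac{\xi(1-y)^l}{(1+\xi y)^2}\,p(\ln\xi y)\,dy
=\int W_\xi(\tau)\,p(\tau)\,d\tau .
\]
Here $W_\xi(\tau)=e^\tau(1+e^\tau)^{-2}(1-e^\tau/\xi)^l$ for $\tau<\ln\xi$,
and $W_\xi=0$ otherwise. Since $e^{-\tau}W_\xi$ is nonincreasing, Step 1
applies to $W_\xi$. The definition also shows that
\[
\fl W_{\xi e^a}(\tau)\le W_\xi(\tau)\quad(a\le0),\qquad
W_{\xi e^a}(\tau+a)\le e^aW_\xi(\tau)\quad(a\ge0).
\]
The first expression for $J$ continues to $|\arg\xi|<\pi$. We use
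$|1+ue^{i\theta}|\ge(1+u)\cos(\theta/2)$ for $u>0$, and write
$a_+=\max(a,0)$. Then
\begin{eqnarray*}
|J(\xi e^{a+i\theta})|&\le\sec^2(\theta/2)\int W_{\xi e^a}(\tau)\,|p(\tau+i\theta)|\,d\tau\\
&\le\sec^2(\theta/2)\,e^{a_+}\int W_\xi(\tau)\,|p(\tau+a_++i\theta)|\,d\tau .
\end{eqnarray*}
Applying equation \ref{eq:trans}, summing over $l$ and integrating over $x$,
we obtain
\begin{equation}\label{eq:complex}
|\sigma(Ee^{a+i\theta})|\le\sec^2(\theta/2)\,e^{a_+}
D_n\left(\sqrt{a_+^2+\pi^2}\right)A(E).
\end{equation}
These estimates bound the integral of the absolute value of the integrand,
locally uniformly. By Fubini's theorem and Cauchy's formula, $\sigma$ is
holomorphic for $|\arg z|<\pi$.

\textit{Step 3: the error as a contour integral.}
Let $E$ differ from the $E_j$, and let $\pi/2\le\theta<\pi$. Integrate
\[
\sigma(z)\,U(z)\,g(z/E)\,\frac{E}{z(z-E)}
\]
around the sector $|\arg z|<\theta$. The residues at $E$ and at the $E_j$ add
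up to $U(E)[\sigma(E)-P(E)]$. The Gaussian removes the arcs at $0$ and
$\infty$. On the rays $z=Ee^{a\pm i\theta}$ we have $|z-E|\ge Ee^{a_+}$ and
$|g|\le\sqrt e\,e^{-a^2/2\pi^2}$. If $U_\theta$ is the supremum of $|U|$ on
the rays, it follows that
\begin{equation}\label{eq:contour}
\fl |\sigma(E)-P(E)|\le\frac{\sqrt e}{\pi}\,\epsilon(E)\,U_\theta
\int_{-\infty}^\infty e^{-a^2/2\pi^2-a_+}\,|\sigma(Ee^{a+i\theta})|\,da .
\end{equation}

Choose $\cos(\theta/2)=\tanh(2/N)$, which gives $\theta>\pi/2$ for $N\ge3$.
On the rays,
\[
1\ge\left|\frac{w-w_j}{w+w_j}\right|^2\ge
\frac{1-\cos(\theta/2)}{1+\cos(\theta/2)}=e^{-4/N}.
\]
Hence $e^{-2}\le|b|\le1$ and $U_\theta\le\cosh2<4$. Also
$\sec^2(\theta/2)=\coth^2(2/N)\le1+N^2/4$. Equations \ref{eq:complex} and
\ref{eq:contour} now give equation \ref{eq:main} with
\[
C_n=\sqrt{2\pi e}\,\left\langle D_n\left(\pi\sqrt{1+Z_+^2}\right)\right\rangle,
\]
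where the average is over a standard normal variable $Z$.

\textit{Step 4: the constants.}
For $i=1,2,3$, the average of $(1+Z_+^2)^i$ is $3/2$, $7/2$ and $29/2$. With
$X=3\pi(1+Z_+^2)^{1/2}$, the root mean squares of $X^i/i!$ are therefore less
than $11.55$, $83.1$ and $531.4$. By Minkowski's inequality, those of
$L_m(-X)$ for $m=1,2,3$ are less than $12.6$, $107.3$ and $817$. Finally
$C_n^2\le6\pi e\sum_{m\le n}\langle L_m(-X)^2\rangle$ and
$\sqrt{6\pi e}<7.16$, which gives the stated values. For large $n$, use
$L_m(-X)\le\exp(2\sqrt{nX})$ and Young's inequality,
$2\sqrt{nX}\le Z^2/4+O(n^{2/3})$. \hfill$\square$

\medskip
Table \ref{tab:N} evaluates the two theorems on the range of equation
\ref{eq:ctw}. There $\pi^2/\cL\approx0.4723$ for the scaling form, and
$\pi^2/\cL>0.4656$ for the QCD form. The class of order $n$ contains the
scaling class. By Theorem \ref{th:1}(b), no parametrization of it can improve
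our exponent by as much as $1.5\%$. We do not claim that the prefactor in
equation \ref{eq:main} is optimal.

Equation \ref{eq:epsN} also gives $\epsilon_5>0.36$. A continuous
five-parameter form may fit particular densities well, but none can
guarantee $36\%$ for all of them.

\begin{table}[ht]
\caption{Number of entries which guarantees a given CC error, relative to
$A$, from $10^4$ to $10^{12}$~GeV. In the scaling column $A=\sigma$, and the
numbers are also necessary.}
\label{tab:N}
\begin{center}
\begin{tabular}{lllll}
\hline\hline
Error & Scaling & NLO & NNLO & N$^3$LO\\
\hline
$1\%$ & 13 & 39 & 44 & 49\\
$0.1\%$ & 18 & 44 & 49 & 54\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The formula is also stable against errors in the table. Take the QCD form at
the Zolotarev energies, and fix $E$ in the range. If each entry is changed by
at most $\delta\max(1,E_j/E)$, then
\begin{equation}\label{eq:stab}
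|\Delta P(E)|\le6\,(2+\ln N)\,\delta .
\end{equation}

To see this, let $v(t)=\ln E(t)$ and $\Delta_j=|\ln(E/E_j)|$, and let $d$ be
the distance from $t$ to the nearest $t_j$. Equation \ref{eq:sn} gives
$|b(E)|\le d\,|db/dt|_{t_j}$ for every $j$. With $\epsilon\le2|b|$ and
$c_j=1/(2b'(E_j))$, the $j^{th}$ term of equation \ref{eq:P} changes by at most
\[
\delta\,d\,|v'(t_j)|\,\frac{e^{-\Delta_j^2/2\pi^2}}{1-e^{-\Delta_j}}
\le\frac{3\,\delta\,d\,|v'(t_j)|}{\Delta_j}.
\]
Here we used $\Delta/(1-e^{-\Delta})\le1+\Delta$ and $1+\pi/\sqrt e<3$. The
function $|v'|$ is concave on $[0,K]$, because its derivative
$2(\dn^2t-R^{-1}\dn^{-2}t)$ decreases. Hence
$\Delta_j\ge|t-t_j|\,|v'(t_j)|/2$. For $m\ge2$, the $m^{th}$ nearest $t_j$ is
at least $(m-1)d$ away from $t$. So $\sum_jd/|t-t_j|\le2+\ln N$, and equation
\ref{eq:stab} follows.

Heavy quark masses, a cut on $Q^2$ and electroweak corrections lie outside
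Theorem \ref{th:2}. Their effect on $P$ is bounded through equation
\ref{eq:stab} in terms of their size, which we do not estimate here.

\section{IceCube High Energy Cross Sections}
As an illustration, take four $\nu N$ CC values of Cooper-Sarkar, Mertsch and
Sarkar,\cite{sarkar} namely $47$, $210$, $690$ and $1900$~pb at $10$, $10^2$,
$10^3$ and $10^4$~TeV. The weights of the scaling form are
\[
(c_1,c_2,c_3,c_4)=(-77.64,\ 1050.2,\ -9494.9,\ 50881)\ \mathrm{TeV},
\]
and equation \ref{eq:P} can be evaluated by hand. Table \ref{tab:xsec} shows
that it reproduces all six intermediate entries of reference \cite{sarkar}
to $1\%$. Those entries include scaling violations, so this agreement is an
example and not a consequence of Theorem \ref{th:1}.

\begin{table}[ht]
\caption{CC cross sections in pb at energies not used as input. The last
column is the $\nu,\bar\nu$ average quoted in reference \cite{faze}. Its
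prediction for $\nu$ alone is larger still.}
\label{tab:xsec}
\begin{center}
\begin{tabular}{llll}
\hline\hline
Energy/GeV & Reference \cite{sarkar} & Equation \ref{eq:P}, $N=4$ & Prime-index\\
\hline
$2\times10^4$ & 77 & 76.3 & 177\\
$5\times10^4$ & 140 & 139 & 469\\
$2\times10^5$ & 310 & 308 & 2036\\
$5\times10^5$ & 490 & 493 & 5292\\
$2\times10^6$ & 950 & 946 & 22707\\
$5\times10^6$ & 1400 & 1407 & 59078\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The growth of the last column cannot be sustained by a different choice of
structure functions. Let $H_l\ge0$ depend on $Q^2$ in an arbitrary way.
Assume that $\int_0^1F_2\,dx\le1$ for $Q^2>Q_1^2$, and that $F_2\le F_{\max}$
for $Q^2\le Q_1^2$. For the $\nu,\bar\nu$ average, the first integral is at
leading order the quark momentum fraction, which is about one half. If
$\eta=Q_1^2/2ME_-\le1$, then
\begin{equation}\label{eq:sum}
\fl \frac{\pi}{G_F^2M}\int_{E_-}^\infty\frac{\sigma\,dE}{E^2}\le
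\ln\left(1+\frac{M_W^2}{Q_1^2}\right)-\frac{M_W^2}{M_W^2+Q_1^2}
+F_{\max}\,\eta\,(2-\ln\eta).
\end{equation}

To prove this, bound $\sum_l(1-y)^lH_l$ by $F_2$ in equation \ref{eq:sigma}.
At fixed $x$ and $y$ we have $dE/E=dQ^2/Q^2$. The region $Q^2>Q_1^2$ thus
contributes at most $\int_{Q_1^2}^\infty(1+Q^2/M_W^2)^{-2}dQ^2/Q^2$, which
gives the first two terms. The remaining part of the $(x,y)$ square has area
$X(1-\ln X)$, where $X=Q_1^2/2ME$. Its integral over $dE/E$ gives the last
term.

For $Q_1=1$~GeV and $E_-=10$~TeV, the right side of equation \ref{eq:sum} is
less than $7.78+6.31\times10^{-4}F_{\max}$. Rosser's theorem\cite{rosser}
states that $p_i>i\ln i$. Equation \ref{eq:prime}, interpolated linearly,
therefore has
\[
\sigma/E>0.048\,\ln(E/\mathrm{MeV})\times10^{-38}\ \mathrm{cm^2/GeV}.
\]
Reference \cite{faze} extends the rule to $10^{12}$~GeV. Since
$G_F^2M/\pi=1.583\times10^{-38}\ \mathrm{cm^2/GeV}$, energies up to that point
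already contribute more than $14.14$ to the left side. The prime-index rule
thus violates the momentum bound unless $F_2$ exceeds $10^4$ somewhere below
$Q^2=1\ \mathrm{GeV}^2$. Measured values there are of order one.

The support claimed for the rule came from IceCube event counts, which depend
on the product of flux and cross section. Absorption in the Earth separates
the two. IceCube\cite{icecube} now finds a CC+NC value of
$\sigma/E=0.0291\times10^{-38}\ \mathrm{cm^2/GeV}$ $(+45\%,-7\%)$ in the bin
centred at $3.6$~PeV. Equation \ref{eq:prime} gives more than fifty times
this value.

\section{Total Cross Section with a Running Scale}
Most calculations sum the powers of $\ln Q^2$ by evolving the densities to a
scale near $Q$. We show that this does not lower the rate of convergence.

Take a fixed number of massless flavours and the scale $\mu^2=Q^2+\mu_0^2$,
with $\mu_0>\Lambda_{QCD}$. Let $\alpha_s$ be given by its usual truncated
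expansion in inverse powers of $\ln(\mu^2/\Lambda_{QCD}^2)$, which is
holomorphic off $(-\infty,\Lambda_{QCD}^2]$. Assume that
$\|f\|=\sum_i\int_0^1x^{\omega_0}|f_i(x,\mu_0^2)|\,dx$ is finite for some
$0<\omega_0<1$. The moments $\tilde f=\int x^\omega f\,dx$ and
$\tilde H_l=\int x^{\omega-1}H_l\,dx$ obey
\begin{equation}\label{eq:dglap}
\frac{d\tilde f}{d\ln\mu^2}=\gamma(\omega,\alpha_s)\tilde f,\qquad
\tilde H_l=\mathcal{C}_l\left(\omega,\alpha_s,\ln\frac{Q^2}{\mu^2}\right)\tilde f .
\end{equation}

We assume two properties on the line $\mathrm{Re}\,\omega=\omega_0$. The
matrix $\gamma$ is a polynomial in $\alpha_s$ without constant term, with
coefficients $O(\ln(3+|\omega|))$. Each $\mathcal{C}_l$ is a polynomial in its
last two arguments, with coefficients bounded by powers of $\ln(3+|\omega|)$.
The known $\overline{\mathrm{MS}}$ kernels have both properties.\cite{mvv}

The substitution $u=xyE/E_0$ puts equation \ref{eq:sigma} in its Mellin form,
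\begin{eqnarray}
\fl \sigma(E)=\frac1{2\pi i}\int_{\mathrm{Re}\,\omega=\omega_0}
\left(\frac E{E_0}\right)^\omega\tilde\sigma(\omega)\,d\omega,\nonumber\\
\fl \tilde\sigma(\omega)=\frac{G_F^2M_V^2}{2\pi}\sum_lB(\omega,l+1)
\int_0^\infty\frac{u^{-\omega}\,\tilde H_l(\omega,uM_V^2)}{(1+u)^2}\,du,
\label{eq:mellin}
\end{eqnarray}
where $B$ is the beta function. We take this as the definition of the evolved
cross section.

\begin{theorem}\label{th:3}
For every $0<\theta<\pi$ there is a constant $C$, independent of $N$, $E$ and
the input densities, such that the QCD form at the Zolotarev energies satisfies
\[
|P(E)-\sigma(E)|\le\frac{C\,\|f\|\,(E/E_0)^{\omega_0}}{\sinh(\pi\theta N/\cL)},
\qquad E_-\le E\le E_+ .
\]
\end{theorem}

Thus the error falls faster than $e^{-\kappa N}$ for every
$\kappa<\pi^2/\cL$. The constant depends on $\theta$, $\omega_0$, $\mu_0$, the
coupling and the kernels. Unlike $C_n$, it is not given explicitly.

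\medskip
\noindent\textit{Proof.} We may take $\theta\ge\pi/2$. Fix
$\theta<\theta_1<\pi$. Along any ray with $|\arg u|\le\theta_1$,
\[
|\alpha_s|\le\frac{C}{\ln(3+|u|)},\qquad|d\ln\mu^2|\le\frac{C\,d|u|}{3+|u|}.
\]
The solution of equation \ref{eq:dglap} is holomorphic in this sector.
Gr\"onwall's inequality gives
\[
|\tilde f|\le\|f\|\,[\ln(3+|u|)]^h\le\|f\|\,h^h(3+|u|),\qquad h=C\ln(3+|\omega|).
\]
Also $|\ln(Q^2/\mu^2)|\le C(1+|\ln|u||)$. We can therefore rotate the
$u$ integral in equation \ref{eq:mellin} to
$\arg u=-\theta_1\,\mathrm{sign}(\mathrm{Im}\,\omega)$, and obtain
\[
|\tilde\sigma(\omega)|\le C\|f\|\,h^{h+C}e^{-\theta_1|\mathrm{Im}\,\omega|}.
\]
Since $h^{h+C}=e^{o(|\omega|)}$, $\sigma(z)$ is holomorphic for
$|\arg z|<\theta_1$, and $|\sigma(z)|\le C\|f\|\,|z/E_0|^{\omega_0}$ for
$|\arg z|\le\theta$. Equation \ref{eq:contour} applies, and it remains to show
that
\begin{equation}\label{eq:ray}
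\epsilon(E)\,U_\theta\le2/\sinh(\pi\theta N/\cL).
\end{equation}

The map $w=\sqrt{E_+}\dn t$ takes the rectangle $0<\mathrm{Re}\,t<K$,
$-K'<\mathrm{Im}\,t<0$ conformally onto the first quadrant. There
$|\mathrm{Im}\,t|/K'$ is bounded and harmonic. It equals $1$ on the imaginary
axis and is nonnegative on the real axis. By the maximum principle it is at
least $2\arg w/\pi$, which is $\theta/\pi$ on the upper ray. The lower ray is
its mirror image. As $K_\lambda\ge\pi/2$, the argument $X+iY$ of $\sn$ in
equation \ref{eq:sn} satisfies $\pi\theta N/\cL\le|Y|\le K'_\lambda/2$ on both
rays.

Put $S=\sn(X,\lambda)$ and $T=|\sn(iY,\lambda)|$. Then $\lambda T^2\le1$, and
the addition theorem gives
\[
|\sn(X+iY,\lambda)|^2=\frac{S^2+T^2}{1+\lambda^2S^2T^2}\ge T^2 .
\]
From $(dT/dY)^2=(1+T^2)(1+\lambda^2T^2)$ we get $T\ge\sinh|Y|$. Hence
$|b|\ge\sqrt\lambda\sinh(\pi\theta N/\cL)$ on the rays. Since $|U|\le1/|b|$
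there and $\epsilon(E)\le2\sqrt\lambda$, equation \ref{eq:ray} follows.
\hfill$\square$

\section{Summary}
Equation \ref{eq:P} turns a two-column table into a parametrization of the
total CC or NC deep inelastic cross section over any number of decades. For
scaling parton densities its relative error is at most $4\exp[-\pi^2N/\ln(16R)]$,
and no continuous parametrization with $N$ parameters has a smaller worst
case. At each fixed order of massless QCD a bound of the same form holds, with
an explicit factor $C_n(N^2+4)$ that is independent of the densities and the
coupling. Between $10^4$ and $10^{12}$~GeV, 49 entries guarantee $0.1\%$ of
$A(E)$ at NNLO. The exponent is unchanged by DGLAP evolution, and errors in
the entries are amplified only logarithmically in $N$.

The entries must come from calculation or measurement, and they keep their
physical uncertainties. The primes cannot supply them, since the prime-index
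rule conflicts both with the momentum sum rule and with the absorption
measured by IceCube.

\end{document}
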